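\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmreduce}{Theorem \ref{thm:reduce}}
\newtheorem*{thmblocks}{Theorem \ref{thm:blocks}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Prescribing the Heegaard genus of every Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The drop function of a 1-cusped hyperbolic 3-manifold records how much each Dehn filling lowers the Heegaard genus. We determine exactly which functions occur. By work of Moriah--Rubinstein and Rieck--Sedgwick, a drop function is positive on a finite union of lines of slopes and agrees with the indicator function of that union outside a finite set. We prove that there is no other constraint, even for knots in integral homology spheres. In particular, any finite set of slopes can lower the genus by any prescribed amounts while all other fillings preserve it. So there is no universal bound on the number of fillings that lower the genus by more than one. The proof uses twisted cohomology to compute the genera of all fillings of an explicit manifold, and hyperbolic geometry to transfer the answer to a knot exterior.
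\end{abstract}

\maketitle

\section{Introduction}

\subsection{Heegaard genus under Dehn filling}
All 3-manifolds here are compact, connected and orientable, and we identify a cusped hyperbolic manifold with its compact core. The Heegaard genus $g(M)$ is the least genus of a surface that splits $M$ into two compression bodies, with the components of $\partial M$ divided between them in any way. Suppose that one component of $\partial M$ is identified with $T=\R^2/\Z^2$. Let $\cS=\Q\cup\{\infty\}$ be the set of slopes on $T$, and let $M(r)$ be the Dehn filling along $r\in\cS$. A Heegaard surface of $M$ is also one of $M(r)$, so the \emph{drop function}
\[
\delta_M(r)=g(M)-g(M(r))
\]
is nonnegative.

The genus can drop for infinitely many slopes. The \emph{line} of a slope $h$ is
\[
L_h=\{r\in\cS : \Delta(r,h)=1\},
\]
where $\Delta$ is the geometric intersection number. If the core of a filling lies on a Heegaard surface with framing $h$, then every filling on $L_h$ has a Heegaard surface of the same genus. Moriah and Rubinstein \cite{MR} and Rieck and Sedgwick \cite{Ri,RS1,RS2} showed that, for hyperbolic $M$, finitely many such lines account for all but finitely many of the drops. Futer and Purcell \cite{FP} made this effective; see \cite{MS} for a survey.

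Call a function $\delta\colon\cS\to\Z_{\ge0}$ \emph{admissible} if there is a finite, possibly empty, set $\cH\subset\cS$ such that the indicator function $\mathbf 1_L$ of $L=\bigcup_{h\in\cH}L_h$ satisfies
\[
\delta(r)\ge \mathbf 1_L(r)\ \text{ for all } r,
\qquad
\delta(r)=\mathbf 1_L(r)\ \text{ for all but finitely many } r.
\]
The results just cited imply that drop functions of hyperbolic manifolds are admissible. Our main result is the converse.

\begin{theorem}\label{thm:main}
A function $\delta\colon\cS\to\Z_{\ge0}$ is the drop function of a 1-cusped hyperbolic 3-manifold if and only if it is admissible. Each admissible function is the drop function, in the standard meridian--longitude coordinates, of infinitely many exteriors of hyperbolic knots in integral homology spheres.
\end{theorem}

The proof has two parts. The first reduces the problem to manifolds with extra boundary components, and the second solves it for those. Recall that a 3-manifold is \emph{simple} if it has no essential sphere, disc, annulus or torus. A \emph{block} is a 3-manifold $N$ with $\partial N=T\sqcup\Sigma_-\sqcup\Sigma_+$, where $\Sigma_\pm$ are connected surfaces of different genera, both at least two, such that:
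\begin{enumerate}
\item[(B1)] $N$ is simple;
\item[(B2)] every filling $N(r)$ is irreducible and has incompressible boundary;
\item[(B3)] handlebodies can be attached to $\Sigma_-$ and $\Sigma_+$ so as to give a solid torus whose meridian disc has slope $0$.
\end{enumerate}

\begin{thmreduce}
Let $N$ be a block whose drop function is admissible. Then there is a hyperbolic knot in an integral homology sphere whose exterior $M$ has $\delta_M=\delta_N$ and $g(M)\ge g(N)$.
\end{thmreduce}

\begin{thmblocks}
Every admissible function is the drop function of blocks of arbitrarily large Heegaard genus.
\end{thmblocks}

\subsection{Large drops and Gordon's question}
One filling can lower the genus by any amount, as the meridional fillings of knots in $S^3$ show. Gordon asked whether several fillings of one hyperbolic manifold can each lower it by more than one. Dunfield, Hoffman and Licata \cite{DHL} answered this with asymmetric manifolds of genus three that have two lens space fillings, and Baker, Hoffman and Licata \cite{BHL} found many more of the same kind. These examples exhibit two drops of size two, at slopes of distance one. Taking $\cH=\emptyset$ in Theorem~\ref{thm:main} removes all three restrictions.

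\begin{corollary}\label{cor:finite}
Let $r_1,\dots,r_k$ be distinct slopes and let $d_1,\dots,d_k$ be positive integers. There is a 1-cusped hyperbolic 3-manifold $M$ with $g(M(r_i))=g(M)-d_i$ for each $i$, and $g(M(r))=g(M)$ for every other slope $r$.
\end{corollary}

The number of fillings that lower the genus by more than one is bounded in terms of $g(M)$ \cite{Ri,FP}. As far as we know, it was open whether it is bounded by a constant, as the number of non-hyperbolic fillings is \cite{LM}. Corollary~\ref{cor:finite} shows that it is not. Only boundedly many slopes on a maximal cusp are shorter than a given length, so arbitrarily large drops also occur at arbitrarily long slopes. Theorem~\ref{thm:main} shows in the same way that the number of lines is unbounded.

The drops in our examples are small compared with $g(M)$. We do not address whether $g(M)$ is bounded in terms of the genera of two distinct fillings, a problem studied for knots in $S^3$ in \cite{BGL}.

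\subsection{Certifying Heegaard genus}
The difficulty in Theorem~\ref{thm:blocks} is the lower bound, which must be exact for every slope. We get it from cohomology with local coefficients. Such bounds have a long history; see \cite{LuM} for tunnel numbers and \cite{GS} for handle numbers of sutured manifolds. They are not sharp in general. Our blocks are designed so that, in the twisted coboundary map, we can choose the coefficients of specified terms at will by changing the local system on $\Sigma_-$. The manifold stays fixed while the local system varies with the slope, and the lower bound becomes a question about subspaces in general position. Section~\ref{sec:certify} describes this method, which also uses the angle structures of Casson and Lackenby \cite{La1}. Section~\ref{sec:examples} applies it.

For Theorem~\ref{thm:reduce} we cap off $\Sigma_\pm$ by complicated gluings, following Lackenby \cite{La2} and Li \cite{Li1}. The same device is used to control Heegaard genus in \cite{Li2,BDS}. The gluing theorem applies to finitely many fillings at a time, and we use Thurston's compactness theorem to show that finitely many are enough.

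\section{Knot exteriors from blocks}\label{sec:reduce}

In this section we show that drop functions are admissible, and we prove the following.

\begin{theorem}\label{thm:reduce}
Let $N$ be a block whose drop function is admissible. Then there is a hyperbolic knot in an integral homology sphere whose exterior $M$ has $\delta_M=\delta_N$ and $g(M)\ge g(N)$.
\end{theorem}

We need two lemmas. The first reduces the drop function to its behaviour at short slopes and on their lines. The second says that the possible short slopes are known before $N$ is capped off. We will often use that two distinct lines have at most two slopes in common.

\begin{lemma}\label{lem:long}
Let $M$ be a 1-cusped hyperbolic 3-manifold with an embedded horospherical cusp torus, and call a slope \emph{short} if its length on this torus is at most $13\,g(M)$. Suppose that $r$ is not short and $\delta_M(r)>0$. Then $\delta_M(r)=1$, and $r\in L_h$ for a short slope $h$ such that $\delta_M\ge1$ on all of $L_h$. In particular, $\delta_M$ is admissible.
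\end{lemma}

\begin{lemma}\label{lem:uniform}
Let $N$ be a block and let $\ell>0$. There is a finite set $S_0\subset\cS$ with the following property. If $M\supset N$ is a 1-cusped hyperbolic manifold with $\partial M=T$, and $\pi_1N\to\pi_1M$ is injective, then $M$ has an embedded horospherical cusp torus on which all slopes of length at most $\ell$ belong to $S_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
We use \cite[Theorem 1.1]{FP}; for the minimal surface theorem on which it rests, see \cite{KLS}. It says the following about a Heegaard surface $\Sigma$ of $M(r)$ of genus $g\ge1$.
\begin{enumerate}
\item[(i)] If $r$ is longer than $2\pi(2g-1)$, then the core of the filling is isotopic into $\Sigma$.
\item[(ii)] If moreover every slope at distance one from $r$ is longer than $6(2g-3)$, then $\Sigma$ is isotopic to a Heegaard surface of $M$.
\end{enumerate}
Take $\Sigma$ of minimal genus $g<g(M)$. We have $g\geq1$ by the $2\pi$-theorem, and both bounds above are less than $13\,g(M)$. By (i) we may assume that the core lies on $\Sigma$. Let $h$ be its surface framing, so that $r\in L_h$. Pushing the core off $\Sigma$ and stabilizing once gives a Heegaard surface of $M$, so $\delta_M(r)=1$. Every filling on $L_h$ is obtained from $M(r)$ by regluing along $\Sigma$ by a power of a Dehn twist, so $\delta_M\ge1$ on $L_h$.

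By (ii), each slope of $L_h$ that is not short lies on the line of a short slope. There are finitely many short slopes, so one of their lines has infinite intersection with $L_h$. Hence $h$ is short. Finally, $\delta_M$ is admissible, with $\cH$ the set of short slopes $h$ for which $\delta_M\ge1$ on $L_h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $AH(N)$ be the space of conjugacy classes of discrete faithful representations $\pi_1N\to\mathrm{PSL}_2\C$. Since $N$ is simple, the pared manifold $(N,T)$ is acylindrical, and $AH(N)$ is compact by Thurston's theorem \cite{Th1}. Each such representation can be conjugated so that the standard generators of $\pi_1T$ act as $z\mapsto z+1$ and $z\mapsto z+\tau$. This defines a continuous function $\tau\colon AH(N)\to\C\setminus\R$. By compactness there is $\kappa>0$ with $|p+q\tau|\ge \kappa\sqrt{p^2+q^2}$ for all $(p,q)\in\Z^2$ at all points of $AH(N)$.

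The holonomy of $M$ restricts to a point of $AH(N)$. In the above normalization, the horosphere at height $2$ covers an embedded torus in $M$, by Shimizu's lemma. The slope $p/q$ has length at least $\frac\kappa2\sqrt{p^2+q^2}$ on this torus, and the lemma follows.
\end{proof}

Suppose that $M_2$ has connected boundary and is glued to $M_1$ along a component $F$ of $\partial M_1$. Amalgamating Heegaard splittings gives
\begin{equation}\label{eq:amalg}
g(M_1\cup_F M_2)\le g(M_1)+g(M_2)-g(F).
\end{equation}

\begin{theorem}[{Li \cite[Corollary 1.6]{Li1}}]\label{thm:li}
Suppose that $M_1$ and $M_2$ are irreducible, have incompressible boundary, and are not $I$-bundles, and that $g(F)\ge2$. Let $f\colon F\to\partial M_2$ be a homeomorphism and let $\psi\colon F\to F$ be pseudo-Anosov. Then equality holds in \eqref{eq:amalg} for the gluing map $f\circ\psi^j$ whenever $j$ is sufficiently large.
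\end{theorem}

In this setting Li's hypothesis is that two finite sets of curves, determined by $M_1$ and $M_2$, are far apart in the curve complex of $F$ after gluing. It holds for large $j$ by \cite{MM}.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Write $\delta=\delta_N$, and let $\cH$ be as in the definition of admissibility. By Myers \cite{My}, there are simple manifolds $X_\pm$, each the exterior of $g(\Sigma_\pm)$ disjoint proper arcs in a ball. The surface $\partial X_\pm$ is homeomorphic to $\Sigma_\pm$, and $H_1(\partial X_\pm)\to H_1(X_\pm)$ is onto, with kernel a Lagrangian summand. Put
\[
G=g(N)+\big(g(X_-)-g(\Sigma_-)\big)+\big(g(X_+)-g(\Sigma_+)\big)\ \ge\ g(N).
\]
Let $S_0$ be given by Lemma~\ref{lem:uniform} with $\ell=13G$. If $h\notin\cH$, then $\delta$ vanishes at all but finitely many slopes of $L_h$. So we can choose a finite set $S\supset S_0$ that contains a zero of $\delta$, and contains a zero of $\delta$ on $L_h$ for each $h\in S_0\setminus\cH$.

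We now glue $X_\pm$ to $\Sigma_\pm$. Let $B_\pm$ be the handlebodies of (B3). The mapping class group acts transitively on Lagrangian summands, so there are homeomorphisms $f_\pm\colon\Sigma_\pm\to\partial X_\pm$ that carry the kernel of $H_1(\Sigma_\pm)\to H_1(B_\pm)$ to that of $H_1(\partial X_\pm)\to H_1(X_\pm)$. Choose pseudo-Anosov maps $\psi_\pm$ of $\Sigma_\pm$ that act trivially on homology \cite{Th2}. Form $M=X_-\cup N\cup X_+$ with gluing maps $f_\pm\circ\psi_\pm^{j_\pm}$.

By Mayer--Vietoris, $H_1(M)$ is the same quotient of $H_1(N)$ as $H_1(B_-\cup N\cup B_+)$. So $M$ is the exterior of a knot in the homology sphere $M(\infty)$, with longitude of slope $0$. It is a union of simple manifolds along incompressible surfaces of genus at least two. It is therefore simple, and so hyperbolic by Thurston's hyperbolization theorem. Also $\pi_1N$ injects into $\pi_1M$.

Each $N(r)$ has boundary components of different genera, so it is not an $I$-bundle. Nor is $X_-\cup N(r)$, since it contains the closed orientable incompressible surface $\Sigma_-$, which is not boundary parallel. By (B2), we can apply Theorem~\ref{thm:li} to the finitely many slopes in $S$, first to choose $j_-$ and then to choose $j_+$. Together with \eqref{eq:amalg}, this gives
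\[
g(M)\le G,\qquad g(M(r))\le G-\delta(r)\ \text{ for all } r,\qquad g(M(r))=G-\delta(r)\ \text{ for } r\in S.
\]
Since $S$ contains a zero of $\delta$, we have $g(M)=G$. Thus $\delta_M\ge\delta$, with equality on $S$.

It remains to consider a slope $r\notin S$ with $\delta_M(r)>0$. By Lemmas~\ref{lem:long} and~\ref{lem:uniform}, $\delta_M(r)=1$, and $r\in L_h$ for some $h\in S_0$ such that $\delta_M$ has no zero on $L_h$. Our choice of $S$ forces $h\in\cH$. Hence $\delta(r)\ge1=\delta_M(r)$, and $\delta_M=\delta$.
\end{proof}

\section{Certifying Heegaard genus}\label{sec:certify}

We now build a block from combinatorial data on $T$, and give a criterion that bounds the genera of its fillings from below.

Fix an integer $m>20$ and put $n=m^2$. Let $\Lambda\subset T$ be the square grid of mesh $1/m$. Let $\Gamma$ be the dual grid, whose $n$ vertices are the centres of the squares of $\Lambda$, and orient its edges arbitrarily. The data consist of pairs
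\[
(E_1,e_1),\ \dots,\ (E_q,e_q),\qquad 0\le q<n-1,
\]
where $E_i$ is a nonempty set of edges of $\Gamma$ and $e_i$ is an edge not in $E_i$. Let $E_0$ be the set of all edges. Form the cyclic words
\[
w_0=\prod_{f\in E_0}ff,\qquad\qquad w_i=e_i\prod_{f\in E_i}ff\quad(1\le i\le q),
\]
with the products taken in any order. These are formal words, and need not be paths in $\Gamma$. We call the letter $e_i$ of $w_i$ \emph{marked}.

\subsection{The construction}\label{sec:construction}
Let $F$ be $T$ with a small open disc removed about each vertex of $\Gamma$. We draw disjoint proper arcs in $F$, called \emph{strands}, each running closely parallel to an edge of $\Gamma$. For each marked letter we draw one strand along its edge. For each occurrence of an unmarked letter we draw a \emph{bundle} of seven adjacent strands along its edge, numbered $1,\dots,7$ from one side to the other.

Next we pair off the ends of the strands. Within each bundle we make the following pairs, called \emph{hooks}.
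\[
\begin{array}{l|c|c}
 & \text{hooks} & \text{unpaired end}\\ \hline
\text{at the tail of the edge} & \{3,5\},\ \{1,6\},\ \{2,7\} & 4\ \text{(the entry)}\\
\text{at the head of the edge} & \{1,3\},\ \{4,6\},\ \{5,7\} & 2\ \text{(the exit)}
\end{array}
\]
Starting from the entry and following the hooks, one runs along the strands in the order $4,6,1,3,5,7,2$, four times forwards and three times backwards, and arrives at the exit. The entry and exit of a marked letter are the tail and head of its strand. Finally, we pair the exit of each letter with the entry of the next letter in the same cyclic word. These pairs are called \emph{bridges}.

Let $R$ be the ribbon graph with the same vertices as $\Gamma$ whose half-edges are the ends of the strands, in the cyclic orders given by the orientation of $T$, and whose edges are the hooks and bridges. It is connected, since the subword $ff$ of $w_0$ gives a bridge between the two endpoints of $f$. Let $\Sigma_-$ be the closed oriented surface in which $R$ is embedded with discs as faces.

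The entry or exit of a bundle lies directly between the two ends of a hook, which we call its \emph{guard}. Every bridge has a guard at one end at least, because marked letters are not consecutive. Tracing the faces of $R$ shows the following.
\begin{enumerate}
\item[(F1)] At a guarded end of a bridge, a face runs in along one side of the bridge, around the guard, and back out along the other side of the bridge.
\item[(F2)] At each end of a bundle, the two hooks other than the guard are interlaced. Their four sides and the remaining side of the guard are consecutive sides of one face.
\end{enumerate}
So every face has at least three sides. Each end of a bundle also contributes its own handle to $\Sigma_-$, so $g(\Sigma_-)\ge 2(q+1)$.

Glue $T\times[0,1]$ to $\Sigma_-\times[0,1]$ by identifying, for each vertex $v$, the disc about $v$ in $T\times\{1\}$ with the disc about $v$ in $\Sigma_-\times\{1\}$, so that ends of strands match half-edges. Call the common disc $P_v$. The result is a compression body $C$ with negative boundary $T\sqcup\Sigma_-$. Its positive boundary $H$ contains $F$, and
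\[
g(H)=g(\Sigma_-)+n .
\]
The strands, hooks and bridges fit together into disjoint simple closed curves $D_0,\dots,D_q\subset H$, one for each word. Let $N$ be obtained from $C$ by adding a collar on $H$ and attaching 2-handles along these curves. Then $H$ is a Heegaard surface of $N$.

For each $i$, choose a guard in $D_i$, push it into the face described in (F1), and close it up by a short arc across its bridge. This gives disjoint simple closed curves $c_i\subset H\setminus F$ such that $c_i$ meets $D_i$ once and misses the other $D_j$. Hence $H\setminus\bigcup D_i$ is connected, and $N$ has just one further boundary component $\Sigma_+$. Its genus is $g(\Sigma_-)+n-(q+1)$, so
\begin{equation}\label{eq:top}
g(\Sigma_+)>g(\Sigma_-)\ge2\qquad\text{and}\qquad g(\Sigma_+)\ge n .
\end{equation}

\subsection{An angle structure}

\begin{proposition}\label{prop:block}
The manifold $N$ is a block.
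\end{proposition}

\begin{proof}
We begin with (B3). Attach to $\Sigma_-$ a handlebody $B_-$ in which the disjoint curves $c_i$ bound discs. Then $B_-\cup C$ is a compression body with negative boundary $T$, and the 1-handles dual to these discs cancel the 2-handles attached along the $D_i$. So $B_-\cup N$ is $T\times[0,1]$ with 1-handles attached. Add 2-handles cancelling these, a 2-handle along slope $0$, and a 3-handle. The added handles form a handlebody $B_+$, and the result is the required solid torus.

\smallskip
\emph{Proof of (B1).} The curves $\partial P_v$ and $D_i$ cut $H$ into discs. Those in $F$ are rectangles between neighbouring strands, together with one octagon around each vertex of $\Lambda$. The others correspond to the faces of $R$. The union of $H$, the discs $P_v$, and the cores of the 2-handles is therefore a special spine of $N$.

The dual ideal triangulation has one tetrahedron for each end of a strand. Each tetrahedron has one vertex at $T$, one at $\Sigma_-$, and two at $\Sigma_+$. We will assign positive angles to its six edges, with the following bounds.
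\[
\begin{array}{l|c|c|c}
\text{edge dual to} & \text{ends at} & \text{number} & \text{angle at most}\\ \hline
\text{a disc } P_v & T,\ \Sigma_- & 1 & \pi/4+\pi/24\\
\text{a region of } F & T,\ \Sigma_+ & 2 & \pi/2+\pi/24\\
\text{a face of } R & \Sigma_-,\ \Sigma_+ & 2 & \pi/3\\
\text{a 2-handle} & \Sigma_+,\ \Sigma_+ & 1 & \pi/14
\end{array}
\]
Around an edge of either of the last two kinds, divide $2\pi$ equally. A face with $j\ge3$ sides gives an edge of valence $2j\ge6$. Each $D_i$ has at least $14$ strands, so it gives an edge of valence at least $28$.

For the first two kinds we use the Euclidean metric on $T$. The induced triangulation of $T$ has a vertex for each $P_v$, each octagon and each rectangle. Put the vertex for $P_v$ at $v$, and the vertex for an octagon at the corresponding vertex of $\Lambda$. Put the vertices for the rectangles along an edge $f$ of $\Gamma$, in order, on the dual edge of $\Lambda$, very close to its midpoint. Each triangle is then the cone from the centre of a square of $\Lambda$ to a segment of one of its sides. Use the angles of these triangles. They sum to $2\pi$ around each vertex, and they satisfy the stated bounds when the rectangle vertices are close enough to the midpoints.

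In each tetrahedron, the angles at the vertex at $T$ sum to $\pi$. At $\Sigma_-$ they sum to at most $7\pi/24+2\pi/3<\pi$, and at each vertex at $\Sigma_+$ they sum to at most $13\pi/24+\pi/3+\pi/14<\pi$. By \cite[Theorem 2.2]{La3}, a manifold is simple if it has an ideal triangulation with positive angles that sum to $2\pi$ around each edge and to at most $\pi$ at each vertex of each tetrahedron. So $N$ is simple.

\smallskip
\emph{Proof of (B2).} This is a version of the combinatorial length argument of \cite{La1}. Suppose that $N(r)$ contains an essential sphere or disc. Choose one that meets the filling solid torus in the least possible number $p$ of meridian discs. Then $p\ge1$ by (B1). By minimality, its intersection $Q$ with $N$ is incompressible and boundary incompressible. Also $-\chi(Q)\le p-1$.

Put $Q$ in normal form with respect to the truncated tetrahedra \cite[\S2]{FG}. Then $Q$ is a union of discs. No disc has its boundary in a single face, and no arc of $Q$ in a face has both ends on one edge or on two adjacent edges of a hexagonal face. Suppose that a disc has $b$ arcs on $\partial N$ and crosses interior edges with angles $\theta_1,\dots,\theta_j$. Define its \emph{area} to be
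\[
\pi b+\sum_{i=1}^j(\pi-\theta_i)-2\pi .
\]
The areas add up to $-2\pi\chi(Q)$ by the combinatorial Gauss--Bonnet formula.

All areas are nonnegative. This is clear if $b\ge2$. If $b=1$, the disc crosses two edges with a common vertex, and their angles sum to less than $\pi$. If $b=0$, the edges that it crosses include the three edges at a vertex, or the four edges of a quadrilateral. Their angles sum to at most $\pi$ or $2\pi$ respectively.

A disc with $b=2$ and $j=0$ encircles an interior edge of its tetrahedron; call it a \emph{bigon}. We claim that any other disc with $t\ge1$ arcs on $T$ has area at least $t\pi/3$. Follow its boundary from $T$ across a hexagon. It next meets either an arc on $\Sigma_\pm$ or an interior edge with no end at $T$, and each of these adds at least $2\pi/3$ to the area. If $t\ge2$, the area is therefore at least $5t\pi/3-2\pi\ge t\pi/3$. If $t=1$, the two ends of the arc on $T$ lead into different hexagons. The two contributions found in this way are distinct unless the disc is a bigon, so the area is at least $\pi+4\pi/3-2\pi=\pi/3$. This proves the claim.

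Now consider a component of $\partial Q$ on $T$. Consecutive arcs of it that belong to bigons turn around the same vertex of the triangulation of $T$. Each triangle has diameter at most $1/m$, so a run of such arcs lifts to a path of diameter at most $2/m$ in $\R^2$. If the component had at most five arcs that do not belong to bigons, it would be a union of at most ten paths with lifts of diameter at most $2/m$. Since $m>20$, it would be null-homotopic in $T$. So each of the $p$ components has at least six such arcs, and the total area is at least $2\pi p$. This contradicts $-\chi(Q)\le p-1$.
\end{proof}

\subsection{The lower bound}
Fix a slope $r$. Let $V$ be a direct sum of $k$ flat complex line bundles over $T$. Say that $V$ is \emph{adapted to $r$} if each of the $k$ holonomy characters $\Z^2\to\C^*$ is nontrivial and sends $r$ to $1$. Put
\[
U=\bigoplus_{v}V_v ,
\]
the sum of the fibres over the vertices of $\Gamma$, so that $\dim U=nk$. For an edge $f$ from $v$ to $v'$, parallel transport along $f$ identifies $V_v$ and $V_{v'}$ with a single space $V_f$. For $u\in U$, put
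\[
du(f)=u(v')-u(v)\in V_f .
\]

\begin{proposition}\label{prop:certify}
Let $V$ be adapted to $r$. Let $Z\subset U$ be a subspace such that, for $1\le i\le q$,
\begin{equation}\label{eq:criterion}
u\in Z\ \text{ and }\ du(f)=0\ \text{ for all } f\in E_i
\quad\Longrightarrow\quad du(e_i)=0 .
\end{equation}
Then $g(N(r))\ge g(\Sigma_-)+\frac1k\dim Z$.
\end{proposition}

\begin{proof}
We will extend $V$ to a flat bundle over $N(r)$ so that $H^1(N(r),\Sigma_-;V)$ contains $Z$.

Let $J\subset N(r)$ be the solid torus formed by $T\times[0,1]$ and the filling. As $V$ is adapted to $r$, it extends over $J$, and $H^*(J;V)=0$. For each occurrence $x$ of a letter $f$ in a word, choose an isomorphism $A_x\colon V_f\to\C^k$, to be specified below. Define a flat bundle over $R$ with fibre $V_v$ at $v$ as follows. Transport along a hook is the identity. Transport along the bridge from an occurrence $x$ to the next occurrence $y$ is $A_y^{-1}A_x$.

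By (F1), the two sides of each bridge cancel in the holonomy of a face. So every face has trivial holonomy, and the bundle extends over $\Sigma_-$. It is now defined on $C(r)$. Along each $D_i$ the transports telescope: the maps $A_x$ form a parallel trivialization over $D_i$. Hence the bundle extends over the 2-handles, and so over $N(r)$.

Up to homotopy, $N(r)$ is obtained from $J\sqcup\Sigma_-$ by attaching a 1-cell dual to each $P_v$ and a 2-cell along each $D_i$. Since $H^*(J;V)=0$,
\[
H^1(N(r),\Sigma_-;V)\cong H^1(N(r),J\sqcup\Sigma_-;V)=\bigcap_{i=0}^q\ker\big(\Phi_i\colon U\to\C^k\big),
\]
where $\Phi_i$ is the coboundary map evaluated on the $i$th 2-cell. Each time $D_i$ runs along a strand, it enters $J$ along one 1-cell and leaves along another. So a strand belonging to an occurrence $x$ of $f$ contributes $\pm A_x\,du(f)$ to $\Phi_i(u)$, according to its direction. The seven strands of a bundle contribute $A_x\,du(f)$ in total. Thus
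\[
\Phi_i(u)=A\,du(e_i)+\sum_{f\in E_i}(A_f'+A_f'')\,du(f),
\]
where $A$ belongs to the marked letter of $w_i$, and $A'_f,A''_f$ belong to the two occurrences of $f$ in $w_i$. The first term is absent when $i=0$.

For $i\ge1$, choose $A$ arbitrarily. By \eqref{eq:criterion}, the map $u\mapsto A\,du(e_i)$ on $Z$ factors through $u\mapsto(du(f))_{f\in E_i}$. So there are linear maps $B_f\colon V_f\to\C^k$ with
\[
A\,du(e_i)+\sum_{f\in E_i}B_f\,du(f)=0\qquad\text{for all }u\in Z.
\]
For $i=0$, take all $B_f=0$. Every square complex matrix is a sum of two invertible ones, so we can arrange that $A_f'+A_f''=B_f$. The choices for different words are independent. Hence all the $\Phi_i$ vanish on $Z$, and $\dim H^1(N(r),\Sigma_-;V)\ge\dim Z$.

Now take a Heegaard surface of $N(r)$ of genus $g$. If it separates $\Sigma_-$ from $\Sigma_+$, then $N(r)$ is obtained from a collar of $\Sigma_-$ by attaching $g-g(\Sigma_-)$ 1-handles and some 2-handles. Therefore
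\[
\dim Z\le\dim H^1(N(r),\Sigma_-;V)\le k\,\big(g-g(\Sigma_-)\big).
\]
Otherwise $\Sigma_-$ and $\Sigma_+$ lie in the same compression body. Then \eqref{eq:top} gives
\[
g\ge g(\Sigma_-)+g(\Sigma_+)\ge g(\Sigma_-)+n\ge g(\Sigma_-)+\tfrac1k\dim Z.\qedhere
\]
\end{proof}

\section{Blocks with prescribed drop function}\label{sec:examples}

It remains to choose the pairs $(E_i,e_i)$.

\begin{theorem}\label{thm:blocks}
Every admissible function is the drop function of blocks of arbitrarily large Heegaard genus.
\end{theorem}

Let $\delta$ be admissible, with $\cH$ and $L$ as in the definition, and let $\cP$ be the finite set of slopes where $\delta>\mathbf 1_L$. Choose the following subsets of $T$, called \emph{walls}.
\begin{itemize}
\item For $s\in\cP$, the wall $W_s$ is a union of $\delta(s)$ disjoint simple closed curves of slope $s$.
\item For $h\in\cH$, the wall $W'_h$ is the union of a simple closed curve $a_h$ of slope $h$ and a simple closed curve $b_h$ that meets $a_h$ once, transversely.
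\end{itemize}
We take these curves to be made of horizontal and vertical segments with rational endpoints, placed so that distinct walls have only finitely many points in common. Then all the walls are subgraphs of $\Lambda$ for suitable arbitrarily large $m$, and distinct walls share no edge.

For a wall $W$, let $E(W)$ be the set of edges of $\Gamma$ that do not cross $W$. We use the following pairs.
\begin{itemize}
\item For each component of each $W_s$, a pair $(E(W_s),e)$, where $e$ crosses that component.
\item For each $h\in\cH$, a pair $(E(W'_h),e)$, where $e$ crosses $b_h$.
\end{itemize}
Their number $q$ does not depend on $m$. Take $m>20$ so large that $n>q+1$, and let $N$ be the resulting block. Note that $\max\delta\le q<n$. The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:upper}
For every slope $r$, we have $g(N(r))\le g(H)-\delta(r)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
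For every slope $r$, we have $g(N(r))\ge g(H)-\delta(r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The walls lie in $F\subset H$. Suppose first that $r\in\cP$. The $\delta(r)$ components of $W_r$ bound disjoint discs in the compression body $C(r)$. The curve $D_i$ belonging to one of these components meets $W_r$ only on its marked strand. So it meets that component once and misses the others. These $\delta(r)$ disjoint pairs of discs destabilize $H$ in $N(r)$ a total of $\delta(r)$ times.

If $r\notin\cP$ and $\delta(r)>0$, then $\delta(r)=1$ and $r\in L_h$ for some $h\in\cH$. The curve $D_i$ belonging to $h$ misses $a_h$ and meets $b_h$ once. A power of the Dehn twist in a thin neighbourhood of $a_h$ takes $b_h$ to a curve of slope $r$ in $F$ that still meets $D_i$ once. This curve bounds a disc in $C(r)$, so $H$ destabilizes in $N(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
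We find $V$ and $Z$ for Proposition~\ref{prop:certify}. Given $V$ and a wall $W$, put
\[
U(W)=\{u\in U: du(f)=0\text{ for all }f\in E(W)\}.
\]
Restriction to the vertices of $\Gamma$ identifies the parallel sections of $V$ over $T\setminus W$ with $U(W)$. This space is the direct sum of the corresponding spaces for the line bundle summands of $V$. The complement of $W_s$ consists of $\delta(s)$ annuli of slope $s$, and the complement of $W'_h$ is a disc. So a summand with holonomy $\chi$ contributes
\begin{equation}\label{eq:dims}
\begin{cases}\delta(s)&\text{if }\chi(s)=1\\ 0&\text{if }\chi(s)\ne1\end{cases}
\quad\text{to }\dim U(W_s),
\qquad\text{and}\qquad 1\ \text{ to }\dim U(W'_h).
\end{equation}
Fix a character $\chi_0\colon\Z^2\to\C^*$ whose kernel is the cyclic subgroup generated by $r$.

\smallskip
\emph{Case 1: $\delta(r)\ge1$.} Let $V$ be the line bundle with holonomy $\chi_0$. By \eqref{eq:dims}, the space $U(W_s)$ is zero unless $s=r$, and $\dim U(W)\le\delta(r)$ for every wall $W$. A generic subspace $Z\subset U$ of codimension $\delta(r)$ meets each of the finitely many $U(W)$ only in zero, so it satisfies \eqref{eq:criterion}. Proposition~\ref{prop:certify} gives
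\[
g(N(r))\ge g(\Sigma_-)+n-\delta(r)=g(H)-\delta(r).
\]

\smallskip
\emph{Case 2: $\delta(r)=0$.} With a line bundle we could afford no loss of dimension at all. We use a bundle of higher rank $k$, for which any loss smaller than $k$ is harmless.

Here $r\notin\cP$, and $\Delta(r,h)\ne1$ for each $h\in\cH$. So the group $\Z^2/\langle r,h\rangle$ is nontrivial, and there is a nontrivial character $\chi_h$ of $\Z^2$ with $\chi_h(r)=\chi_h(h)=1$. Let $V$ be the sum of one line bundle with holonomy $\chi_h$ for each $h\in\cH$, and of enough line bundles with holonomy $\chi_0$ that its rank $k$ exceeds $|\cH|\cdot\max\delta$. Then $V$ is adapted to $r$. Since $\chi_0(s)\ne1$ for $s\in\cP$, it follows from \eqref{eq:dims} that
\[
\dim U(W_s)\le|\cH|\,\delta(s)<k,\qquad\qquad\dim U(W'_h)=k .
\]

The summand belonging to $h$ has a nonzero parallel section over the annulus $T\setminus a_h$. Let $z_h\in U$ be its restriction to the vertices. The character $\chi_h$ is nontrivial on every loop that crosses $a_h$ once. Therefore
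\begin{equation}\label{eq:jump}
dz_h(f)\neq0\quad\Longleftrightarrow\quad f\text{ crosses }a_h .
\end{equation}
Distinct walls share no edge, so $z_h\in U(W)$ if and only if $W=W'_h$. Let $Z_0$ be the span of the $z_h$. They lie in different summands, and each $U(W)$ is compatible with the direct sum, so
\[
Z_0\cap U(W_s)=0,\qquad\qquad Z_0\cap U(W'_h)=\C z_h .
\]

Hence the image of each $U(W)$ in $U/Z_0$ has dimension at most $k-1$. Choose a subspace of $U/Z_0$ of codimension $k-1$ that meets each of these images only in zero, and let $Z\subset U$ be its preimage. Then $Z\cap U(W_s)=0$ and $Z\cap U(W_h')=\C z_h$. The marked edge $e$ belonging to $h$ crosses $b_h$ and not $a_h$, so $dz_h(e)=0$ by \eqref{eq:jump}. Thus $Z$ satisfies \eqref{eq:criterion}, and Proposition~\ref{prop:certify} gives
\[
g(N(r))\ge g(\Sigma_-)+\frac{nk-(k-1)}{k}>g(H)-1 .
\]
The genus is an integer, so $g(N(r))\ge g(H)$.
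\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
By the two lemmas, $g(N(r))=g(H)-\delta(r)$ for all $r$. An admissible function vanishes at some slope $r_0$, and then $g(H)=g(N(r_0))\le g(N)\le g(H)$. So $\delta_N=\delta$. Moreover $g(N)=g(H)>m^2$, which is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The drop function of a 1-cusped hyperbolic manifold is admissible by Lemma~\ref{lem:long}. Conversely, let $\delta$ be admissible. Theorems~\ref{thm:blocks} and~\ref{thm:reduce} give exteriors of hyperbolic knots in integral homology spheres that have drop function $\delta$ and arbitrarily large Heegaard genus. In particular there are infinitely many of them.
\end{proof}

\begin{thebibliography}{BGL}
\small

\bibitem[BDS]{BDS} D. Bachman, R. Derby-Talbot and E. Sedgwick, \emph{Computing Heegaard genus is NP-hard}, in: A Journey Through Discrete Mathematics, Springer, 2017.

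\bibitem[BGL]{BGL} K. L. Baker, C. Gordon and J. Luecke, \emph{Bridge number, Heegaard genus and non-integral Dehn surgery}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[BHL]{BHL} K. L. Baker, N. R. Hoffman and J. E. Licata, \emph{Jointly primitive knots and surgeries between lens spaces}, Comm. Anal. Geom. 31 (2023).

\bibitem[DHL]{DHL} N. M. Dunfield, N. R. Hoffman and J. E. Licata, \emph{Asymmetric hyperbolic L-spaces, Heegaard genus, and Dehn filling}, Math. Res. Lett. 22 (2015).

\bibitem[FG]{FG} D. Futer and F. Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. Lond. Math. Soc. 98 (2009).

\bibitem[FP]{FP} D. Futer and J. S. Purcell, \emph{Explicit Dehn filling and Heegaard splittings}, Comm. Anal. Geom. 21 (2013); arXiv:1204.3617.

\bibitem[GS]{GS} H. Goda and T. Sakasai, \emph{Homology cylinders and sutured manifolds for homologically fibered knots}, Tokyo J. Math. 36 (2013).

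\bibitem[KLS]{KLS} D. Ketover, Y. Liokumovich and A. Song, \emph{On the existence of minimal Heegaard surfaces}, arXiv:1911.07161.

\bibitem[La1]{La1} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).

\bibitem[La2]{La2} M. Lackenby, \emph{The Heegaard genus of amalgamated 3-manifolds}, Geom. Dedicata 109 (2004).

\bibitem[La3]{La3} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. 8 (2008); arXiv:0709.0376.

\bibitem[LM]{LM} M. Lackenby and R. Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. 191 (2013).

\bibitem[Li1]{Li1} T. Li, \emph{Heegaard surfaces and the distance of amalgamation}, Geom. Topol. 14 (2010); arXiv:0807.2869.

\bibitem[Li2]{Li2} T. Li, \emph{Rank and genus of 3-manifolds}, J. Amer. Math. Soc. 26 (2013).

\bibitem[LuM]{LuM} M. Lustig and Y. Moriah, \emph{Generalized Montesinos knots, tunnels and $\mathcal N$-torsion}, Math. Ann. 295 (1993).

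\bibitem[MM]{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MR]{MR} Y. Moriah and H. Rubinstein, \emph{Heegaard structures of negatively curved 3-manifolds}, Comm. Anal. Geom. 5 (1997).

\bibitem[MS]{MS} Y. Moriah and E. Sedgwick, \emph{The Heegaard structure of Dehn filled manifolds}, Geom. Topol. Monogr. 12 (2007).

\bibitem[My]{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem[Ri]{Ri} Y. Rieck, \emph{Heegaard structures of manifolds in the Dehn filling space}, Topology 39 (2000).

\bibitem[RS1]{RS1} Y. Rieck and E. Sedgwick, \emph{Finiteness results for Heegaard surfaces in surgered manifolds}, Comm. Anal. Geom. 9 (2001).

\bibitem[RS2]{RS2} Y. Rieck and E. Sedgwick, \emph{Persistence of Heegaard structures under Dehn filling}, Topology Appl. 109 (2001).

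\bibitem[Th1]{Th1} W. P. Thurston, \emph{Hyperbolic structures on 3-manifolds I: Deformation of acylindrical manifolds}, Ann. of Math. 124 (1986).

\bibitem[Th2]{Th2} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}

\end{document}
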